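\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\mathop{\rm osc}\nolimits}

\begin{document}
\title{Locking of ratchet dynamics to a prescribed current by weak periodic signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which currents a weak subharmonic signal can stabilize in an
underdamped ratchet. For any damping and any analytic periodic potential, we
prove that a periodic signal of zero mean can lock every rational velocity
strictly inside the range that unbiased feedback of the same amplitude can
reach on an attractor. All but an arbitrarily small fraction of the particles
take this velocity, which is constant on an interval of driver amplitudes and
phases. If the attractor carries orbits with different velocities, these
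particles converge to one orbit, at a rate arbitrarily close to the limit set
by the damping. If it is also the only attractor, weak noise changes the
current by an exponentially small amount. On a chaotic attractor the signal
can be arbitrarily weak. At weak damping all the hypotheses are verified, for
any prescribed rational velocity.
\end{abstract}

\maketitle

\section{Introduction}

A particle in a periodic potential without reflection symmetry can drift under
a periodic force of zero mean \cite{Reimann}. With inertia, the deterministic
motion alternates between chaos and windows of phase locking, in which the
particle advances by a rational number of wells per period
\cite{Jung,Mateos,BS00}. Barbi and Salerno \cite{BS01} showed by simulation
that a weak signal at half the driving frequency widens such a current step.
They found that the effect survives noise, and that for some relative phases
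it produces locked motion inside a chaotic region.

Their work belongs to a large literature on the suppression of chaos without
feedback \cite{Lima,Braiman,Salerno}. Melnikov's method gives amplitudes and
phases for which a second harmonic force removes homoclinic intersections
\cite{Chacon}, but it does not select a current. Mettin and Kurz \cite{MK} and
Mettin \cite{Mettin} obtained stable orbits by numerical optimization of
multimode signals. Ref.~\cite{Mettin} points out the lack of a theory for the
open-loop stabilization of periodic orbits, and the difficulty of saying
anything about basins. For ratchets, Son {\it et al.} \cite{Son} selected the
current numerically by delayed feedback, which, like the method of
Ref.~\cite{OGY}, requires a measurement of the particle. On the rigorous side,
attracting orbits can be created by small perturbations in the absence of a
dominated splitting \cite{Franks,Mane}. Those perturbations depend on the
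state, and they give no control of the basin.

This paper has two aims. The first is to determine, up to the two endpoints of
an interval, the rational velocities that a periodic signal of given amplitude
can lock. They are the same as those that any unbiased feedback of that
amplitude can sustain, and the locking holds for nearly all particles at once.
The second is to show that the signal can be arbitrarily weak, both on a
chaotic attractor and at small damping. To our knowledge these are the first
proofs of such statements for a driven ratchet. The price is that the signal
has a long period and many Fourier components.

Several tools are borrowed. Invariant control sets and their lifts to tangent
directions come from Ruelle \cite{Ruelle} and from Colonius and Kliemann
\cite{CK}. Lemma~\ref{var}(iii) is a version of Franks' lemma, proved by a
control argument in the spirit of Ref.~\cite{Lazrag}. The exchange of expanding
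and contracting directions is Ma\~n\'e's idea \cite{Mane}, and the cone
argument follows Ref.~\cite{ABY}. The use of the two-point motion to prove
synchronization is familiar from random flows \cite{Baxendale}, and the noise
estimate follows Freidlin and Wentzell \cite{FW}. The new ingredients are two
topological arguments, Lemmas~\ref{turn} and \ref{merge}. They show that the
coexistence of different velocities is enough for a weak force both to reverse
the instability and to merge particles.

In Section~\ref{main} we introduce the model and prove the locking, first
without noise and then with it. Section~\ref{weak} treats arbitrarily weak
signals. The results and their limits are summarized in the conclusions.

\section{Subharmonic locking of the current}
\label{main}

\subsection{Model and results}

We consider
\begin{equation}\label{model}
\ddot x+b\dot x+V'(x)=F(t)+u(t)+\sqrt{2D}\,\xi(t),\qquad
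F(t)=a\cos(\omega t+\phi),
\end{equation}
where $a,b>0$, $T=2\pi/\omega$, and $\xi$ is unit white noise. The potential
$V$ is real analytic, with smallest period $1$. We look for a signal
\begin{equation}\label{signal}
u(t)=\sum_{k=1}^{M}c_k\cos\Big(\frac{k\omega}{N}\,t+\theta_k\Big),\qquad
\max|u|<\eps ,
\end{equation}
where $0<\eps\le a$ is given. The model of Ref.~\cite{BS01} has a two-harmonic
potential, $N=2$ and $M=1$. We set $D=0$ except where noise is mentioned.

The state $z=(x,y)$, $y=\dot x$, lies on the cylinder
$(\mathbb R/\mathbb Z)\times\mathbb R$. A {\it pulse} is a function
$u\in L^\infty(0,T)$ with $\|u\|_\infty<\eps$. It defines a map $f_u$ over one
period, and $f=f_0$ is the unperturbed map. A {\it word} $W$ is a finite
sequence of pulses, which we identify with the composed map. In a product the
rightmost word acts first. We write $t_W$ for the duration,
$\mu_W=\int u\,dt$ for the impulse, $\Delta_W(z)$ for the displacement in $x$,
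and $\partial W$ for the Jacobian matrix. Then $\det\partial W=e^{-bt_W}$ and
\begin{equation}\label{strip}
|y(t)-e^{-bt}y(0)|\le(Y_0-1)(1-e^{-bt}),\qquad
Y_0=1+\frac{\max|V'|+a+\eps}{b}.
\end{equation}
Thus every strip $|y|\le Y$ with $Y\ge Y_0$ is absorbing and is mapped into
itself.

An {\it $\eps$-attractor} is a minimal nonempty compact set $K$ that is mapped
into itself by all pulses. By Eq.~(\ref{strip}) at least one exists, and
different ones are disjoint. The {\it basin} $\Omega(K)$ consists of the points
from which no word leads to another $\eps$-attractor. If $K$ is the only one,
$\Omega(K)$ is the whole cylinder.

Consider all orbits that start in $K$, under all infinite sequences of pulses
with zero time average. Let $v_-$ and $v_+$ be the infimum and supremum of the
limit points of $[x(t)-x(0)]/t$. Any unbiased feedback law of amplitude below
$\eps$ produces such a sequence along each orbit. Hence no such control can
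sustain on $K$ a velocity outside $[v_-,v_+]$.

\begin{theorem}\label{T1}
Let $K$ be an $\eps$-attractor, and let $v_-<v<v_+$ with $vT$ rational. Let
$\nu$ be a probability distribution of initial conditions in $\Omega(K)$, and
let $\delta>0$. There is a signal of the form (\ref{signal}) such that:

(a) Eq.~(\ref{model}) has an asymptotically stable solution with
$x(t+NT)=x(t)+vNT$;

(b) the initial conditions with mean velocity $v$ have $\nu$-measure greater
than $1-\delta$;

(c) statements (a) and (b) hold, with the same signal and the same $v$, for all
$(a,\phi)$ in a neighborhood of the given values.
\end{theorem}

By (c), the signal creates a true current step. We call $K$ {\it dispersive} if
some sequence of pulses, for instance $u=0$, drives two of its points with
different mean velocities.

\begin{theorem}\label{T2}
Suppose also that $K$ is dispersive, and let $0<\gamma<b/2$. The signal can be
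chosen so that, throughout the neighborhood in (c):

(d) both Lyapunov exponents of the stable solution are below $-\gamma$, and it
attracts a set of $\nu$-measure greater than $1-\delta$;

(e) if $K$ is the only $\eps$-attractor, there are $\kappa,D_0>0$ such that,
for $0<D<D_0$ and every initial condition, every limit point $J$ of
$\langle x(t)\rangle/t$ satisfies
\begin{equation}\label{noise}
|J-v|\le e^{-\kappa/D}.
\end{equation}
\end{theorem}

The two exponents add up to $-b$, so the bound $b/2$ cannot be improved.

\subsection{Steering by weak pulses}

\begin{lemma}\label{var}
(i) The map $u\mapsto f_u(z)$ is a submersion at every pulse.

(ii) With $z$ and $f_u(z)$ fixed, a small change of $u$ can produce any small
change of the impulse.

(iii) With $z$ and $f_u(z)$ fixed, a small change of $u$ can produce any small
change of $\partial f_u(z)$ that preserves the determinant.

(iv) For $z_1\ne z_2$, the map $u\mapsto(f_u(z_1),f_u(z_2))$ is a submersion at
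every pulse for which $V''(x_1(t))\not\equiv V''(x_2(t))$, and such pulses
exist.
\end{lemma}

\begin{proof}
Since $\eps\le a$, the force $F+u$ is not constant, and so neither is $x(t)$.
By analyticity, neither $V''(x(t))$ nor $V'''(x(t))$ vanishes identically on
$[0,T]$. For smooth $\eta$ with $\eta(0)=\dot\eta(0)=0$, the function $x+\eta$
is the orbit of $z$ under the force $F+u+g$, where
\begin{equation}\label{extra}
g=\ddot\eta+b\dot\eta+V'(x+\eta)-V'(x).
\end{equation}
The values $\eta(T)$ and $\dot\eta(T)$ are arbitrary, which proves (i).

Now let $\eta$ have compact support in $(0,T)$. To first order the impulse
changes by $\int V''(x)\eta\,dt$, which proves (ii). Let $\zeta_1,\zeta_2$ be
the first row of the fundamental matrix $\Phi(t)$ of
$\ddot\zeta+b\dot\zeta+V''(x)\zeta=0$. Variation of constants gives
\begin{equation}
\Phi(T)^{-1}\delta\Phi(T)=\int_0^T e^{bt}\,V'''(x)\,\eta
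\begin{pmatrix}\zeta_1\zeta_2&\zeta_2^2\\-\zeta_1^2&-\zeta_1\zeta_2\end{pmatrix}dt .
\end{equation}
The three products are linearly independent on every interval, because
$\zeta_2/\zeta_1$ is strictly monotone where it is defined. Every traceless
matrix is therefore obtained, which proves (iii).

If the map in (iv) is not a submersion at $u$, a covector annihilates the range
of its derivative. It defines solutions of the adjoint equations
$\ddot p_i-b\dot p_i+V''(x_i)p_i=0$, not both zero, with $p_1+p_2\equiv0$. The
zeros of $p_1$ are isolated, so $V''(x_1)\equiv V''(x_2)$. Suppose that this
identity held for all pulses. The linearized equations for $x_1$ and $x_2$
would then coincide, and $x_2(t)-x_1(t)$ would be independent of $u$. For
$t>0$, $x_1(t)$ fills an interval as $u$ varies. By analyticity
$x_2(t)-x_1(t)$ would be a period of $V''$, hence an integer, for all $t>0$.
This gives $z_1=z_2$.
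\end{proof}

By (i) and the implicit function theorem, if a word takes $p$ to $q$, then
nearby words take any point near $p$ to any point near $q$. By (i) and (iii),
the same holds for the action of words on pairs $(z,e)$, where
$e\in\mathbb{RP}^1$ is a tangent direction at $z$.

\begin{lemma}\label{reach}
Let $K$ be a minimal compact invariant set for either action, and let
$C=\bigcup_uf_u(K)$. Then $C$ is open, and it is a dense subset of $K$. Every
$q\in C$ can be reached from every $p\in K$, by a word whose length is bounded
uniformly in $p$.
\end{lemma}

\begin{proof}
The set $C$ is open by the submersion property. The closure of the set reachable
from $p$ is compact and invariant, so it equals $K$. If $q=f_u(p')$ with
$p'\in K$, then $q$ is reachable from a whole neighborhood of $p'$, and $p$ can
be steered into that neighborhood. The uniform bound follows by compactness.
\end{proof}

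The closure of the set reachable from any point contains an $\eps$-attractor,
so every point can be steered into one. The points that can reach a given
$\eps$-attractor form an open set. Hence $\Omega(K)$ is closed and invariant,
and each of its points can be steered into $C$.

From now on $K$ and $v$ are as in Theorem~\ref{T1}. Fix $z_0\in C$. A
{\it loop} is a word with $Wz_0=z_0$. Its velocity is $\Delta_W(z_0)/t_W$, and
its {\it defect} is
\begin{equation}
d(W)=\big(\Delta_W(z_0)-vt_W,\ \mu_W\big)\in\mathbb Q\times\mathbb R .
\end{equation}
Defects add under composition. By Lemma~\ref{reach}, long segments of any given
orbit in $C$ can be completed to loops by adding a bounded number of pulses. We
apply this to unbiased orbits with velocity above $v$ and below $v$, and to
orbits driven by $u=\pm\eps/2$. This gives four loops whose defects
{\it positively span} the plane, meaning that every vector is a combination of
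them with positive coefficients.

We say that $C$ is {\it sheared} if $\sup_W\osc_U\Delta_W=\infty$ for every
nonempty open $U\subset C$. Here $\osc_U$ is the supremum minus the infimum
over $U$.

\begin{lemma}\label{rigid}
The set $C$ is connected. If it is not sheared, then $\osc_K\Delta_W$ is bounded
over all words with a given first pulse. In particular, if $K$ is dispersive
then $C$ is sheared.
\end{lemma}

\begin{proof}
The set of pulses is connected, so all pulses send a given component of $C$ into
the same component. By Lemma~\ref{reach} the components form one cycle, of
length $p$ say. Suppose that no closed curve in the component of $z_0$ winds
around the cylinder. Its lifts to the plane are then disjoint translates, and
all words of length $p$ send a given lift into the same translate. All loops
then have the same velocity, contrary to $v_-<v_+$. Hence every component winds
around the cylinder, and the components are ordered by height. The map $f$
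preserves this order, so $p=1$.

Suppose that $\osc_U\Delta_W$ is bounded for some open $U\subset C$. The identity
$\Delta_{WP}=\Delta_W\circ P+\Delta_P$ shows that the same holds on $P(U)$ for
every word $P$. These open sets cover $C$. By connectedness the oscillation is
bounded on each compact subset of $C$, and in particular on $f_u(K)$.
\end{proof}

\subsection{Stable orbits with prescribed velocity}

\begin{lemma}\label{turn}
If $C$ is sheared, any direction at $z_0$ can be carried to any other by a loop
of uniformly bounded length.
\end{lemma}

\begin{proof}
Let $\hat K\subset K\times\mathbb{RP}^1$ be a minimal compact invariant set, and
let $\hat C$ be its open part from Lemma~\ref{reach}. By minimality $\hat K$
projects onto $K$. If one fiber $\hat K_z$ is the whole of $\mathbb{RP}^1$, then
so is $\hat C_{z_0}$, and the claim follows from Lemma~\ref{reach} and
compactness. We assume that no fiber is full and derive a contradiction.

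The set $\hat K_1=f(\hat K)$ is compact and lies in $\hat C$. Fix a small
$\rho>0$ such that $\hat C_z$ contains the $\rho$-neighborhood of
$(\hat K_1)_z$ for every $z$.

{\it Step 1: an invariant line field.} We claim that each $z\in K$ has exactly
one direction $E(z)$ whose orbit under $f$ never enters $\hat C$. The
directions whose $n$th image lies outside $\hat C$ form a decreasing sequence
of nonempty compact sets. This gives existence.

For uniqueness take $e\in\hat K_z$. For $n\ge1$ let $I_n$ be the component of
$\hat C_{f^nz}$ that contains the $n$th image of $e$. Let $L_n$ be the
complementary closed interval, and let $L_n^\rho$ be its open
$\rho$-neighborhood. The $\rho$-neighborhood of $\partial f(I_n)$ lies in
$I_{n+1}$. Therefore $L_{n+1}^\rho$ misses $\partial f(I_n)$, and
\[
(\partial f)^{-1}L^\rho_{n+1}\subset L_n .
\]
For $n\ge2$, the diameter of $L_n$ in the Hilbert (cross-ratio) metric of
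$L_n^\rho$ is at most $R=2\ln(1/\sin\rho)$. By Birkhoff's theorem
\cite{Birkhoff}, a projective map between intervals whose image has diameter at
most $R$ contracts this metric by the factor $\tanh(R/4)<1$. Two directions
that never enter $\hat C$ have images in $L_n$ for all $n$, so they coincide.

The field $E$ is invariant under $f$. Its graph is closed, so it is continuous.
Every direction of $\hat K_1$ makes an angle of at least $\rho$ with $E$.

{\it Step 2: extension over disks.} Let $c$ be a simple closed curve in the lift
of $C$ to the plane, bounding a disk $G$. The area of $f^n(G)$ tends to zero.
Thus all its points come arbitrarily close to $f^n(c)$, which lies over the
compact set $f(K)\subset C$. For large $n$, $f^n(G)$ therefore lies over $C$.
Pulling back by $f^n$ extends $E$ continuously from $c$ to $G$.

{\it Step 3: no double crossings.} Cover $f(K)$ by finitely many small squares
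in $C$, on each of which $E$ stays within $\rho/2$ of the direction of one
side. The segments across a square parallel to that side will be called
{\it plaques}. A regular $C^1$ arc is {\it good} if its tangent directions lie
in $\hat K_1$. We claim that, in the plane, a good arc neither meets itself nor
crosses a plaque twice.

Otherwise a subarc, together with a piece of plaque if needed, forms a simple
closed curve. By Step 2 the field $E$ can be oriented along this curve and has
no net rotation around it. Choose the orientation so that the angle from $E$ to
the tangent lies in $[\rho,\pi-\rho]$ along the subarc. On the plaque this angle
is within $\rho/2$ of $0$ or of $\pi$. It never takes the value $-\pi/2$, even
while turning through the corners. Hence the total turning of the tangent is
zero. This contradicts Hopf's theorem, by which it is $\pm2\pi$.

{\it Step 4: a closed curve.} Take a small parallelogram in $C$ such that all
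segments in it parallel to its sides are tangent to $\hat C$. Any two of its
points are joined by two such segments. Since $C$ is sheared, words can make
the images of some of these segments arbitrarily long. One further application
of $f$ gives arbitrarily long good arcs.

By compactness, a long enough good arc has two points, at least a unit of
length apart, whose positions on the cylinder and unit tangents are as close as
we wish. A $C^1$-small change closes the arc between them. We obtain a closed
$C^1$ curve $\Gamma$ tangent to $\hat C$. Let $k$ be its winding number.

For every word $W$, the curve $fW(\Gamma)$ is good and has winding number $k$.
By Step 3 its lift does not meet itself, so $k\ne0$. The lift is invariant
under $x\mapsto x+k$ and crosses each plaque at most once. On the cylinder the
curve therefore crosses each plaque at most $|k|$ times, always at an angle of
at least $\rho/2$. Summing over the squares gives
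\begin{equation}\label{length}
{\rm length}\,\big(fW(\Gamma)\big)\le L|k| ,
\end{equation}
with $L$ independent of $W$ and $\Gamma$.

Finally, by adding a small bump to $\Gamma$ we can make it pass through any
point $q$ near $\Gamma(0)$, while it stays tangent to $\hat C$ and still passes
through a fixed second point $q_*$. Equation~(\ref{length}) bounds
$|\Delta_{fW}(q)-\Delta_{fW}(q_*)|$ uniformly in $q$ and $W$. Since $\Delta_f$
is bounded on $K$, this contradicts shear.
\end{proof}

In the sheared case we fix any $\gamma\in(0,b/2)$. Otherwise we put $\gamma=0$.

\begin{lemma}\label{stable}
There are loops $S_1,\dots,S_4$ whose defects positively span the plane and
which satisfy $\|\partial S_i(z_0)\|<e^{-\gamma t_{S_i}}$.
\end{lemma}

\begin{proof}
Positive spanning is an open condition. It is therefore enough to approximate
$d(W)/t_W$, for a given loop $W$, by $d(S)/t_S$ with $S$ contracting as stated.

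Suppose first that $C$ is sheared. Put $t=jt_W$. Let $e_1,e_2$ be orthonormal
right singular vectors of $H=\partial W^j(z_0)$, with $|He_2|\le|He_1|$. Then
$|He_2|\le e^{-bt/2}$. By Lemma~\ref{turn} there is a loop $P$ of bounded length
that turns $He_1$ into the direction of $e_2$. The matrix
$\tilde H=\partial P(z_0)H$ satisfies
\[
|{\rm tr}\,\tilde H|=|e_2\cdot\tilde He_2|\le{\rm const}\;e^{-bt/2},\qquad
0<\det\tilde H\le e^{-bt}.
\]
Its spectral radius is thus at most ${\rm const}\;e^{-bt/2}$, with a constant
independent of $j$. For large $j$, a high power of $PW^j$ is the required loop.

Suppose now that $C$ is not sheared. Choose a loop $\tilde W$ whose velocity
differs from that of $W$. Let $n$ and $\tilde n$ be the numbers of pulses in $W$
and $\tilde W$, and put
\[
X_0=W^{\tilde nl}\,W^j,\qquad X_1=\tilde W^{nl}\,W^j .
\]
These loops have equal durations, and their displacements at $z_0$ differ by a
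nonzero multiple of $l$. By Lemma~\ref{rigid} we can fix $l$, independently of
$j$, so that no point of $K$ has displacement $m=\Delta_{X_0}(z_0)$ under $X_1$.

Interpolate the pulses linearly to obtain words $X_s$, $0\le s\le1$. There is a
largest $s$, with $s<1$, for which $X_s$ has a fixed point $z_1\in K$ with
displacement $m$. This point lies in the open set $C$. It must have a
multiplier equal to $1$, since otherwise it would continue to larger $s$. The
other multiplier equals the determinant and is less than $1$. By
Lemma~\ref{var}(iii), a small change of $X_s$ gives a word $X$ for which $z_1$
is a stable fixed point. The impulse of $X$ differs from that of $X_0$ by an
amount bounded independently of $j$. Let $P_1$ take $z_0$ to $z_1$, and let
$P_2$ take $z_1$ back. We take $S=P_2X^iP_1$, with $j$ large and then $i$ large.
\end{proof}

Choose a small closed disk $B\subset C$ centered at $z_0$ on which the
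inequalities of Lemma~\ref{stable} still hold. A {\it block} is a loop $W$ with
$\max_B\|\partial W\|<e^{-\gamma t_W}$. Blocks map $B$ into its interior, and
products of blocks are blocks. For any loop $W$, the loop $WS_1^n$ is a block
when $n$ is large.

\subsection{Capture of the particles}

Define the target $\mathcal T$ to be the interior of $B$ in the sheared case,
and $C$ otherwise. It is open, and blocks map it into itself.

\begin{lemma}\label{merge}
For every $z\in\Omega(K)$ there is a loop $W$ with $Wz\in\mathcal T$.
\end{lemma}

\begin{proof}
If $\mathcal T=C$, we steer $z$ into $C$ and then return the image of $z_0$ to
$z_0$. So let $C$ be sheared. Call a pair of points {\it mergeable} if one word
sends both into the interior of $B$. Images of a nonmergeable pair are
nonmergeable. It is enough to show that $(z_0,z)$ is mergeable. Indeed, a high
power of $S_1$ then brings both images close to $z_0$, and a small correction
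from Lemma~\ref{var}(i) closes the loop.

We first bound the width of the set
\[
\mathcal N=\{q\in K:\ (z_0,q)\text{ is not mergeable}\}.
\]
Let $z^+$ be a point of $K$ with the largest $y$. A word that takes $z^+$ to
$z_0$ merges all pairs in some disk $O$ around $z^+$. Choose $w\in C\cap O$.
Draw a path that runs inside $O$ from $w$ to a point higher than $z^+$, and
then vertically to $y=+\infty$. Each of its points is either outside $K$ or
mergeable with $w$.

Pull this path back by a word that takes $z_0$ to $w$. Since $K$ is forward
invariant, the preimage avoids $\mathcal N$. By Eq.~(\ref{strip}) it runs from
$z_0$ to $y=+\infty$. The same construction at a lowest point of $K$ gives a
path from $z_0$ to $y=-\infty$. Together they contain a compact arc that crosses
the strip containing $K$ and avoids $\mathcal N$. In the plane, a path lying
over $\mathcal N$ cannot cross any translate of this arc. Its horizontal extent
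is therefore at most a constant $L_1$.

Suppose that $(z_0,z)$ is not mergeable. Steering $z$ into $C$ gives a
nonmergeable pair in $C\times C$, whose two points are necessarily distinct. By
Lemma~\ref{var}(iv), one more pulse reaches an open set of pairs. Thus there
are a point $w_1\in C$ and a small disk $U\subset C$ such that all pairs in
$\{w_1\}\times U$ are nonmergeable. For any word $W$, choose $P$ of bounded
length with $PWw_1=z_0$. Then $PW(U)\subset\mathcal N$, and so
\[
\osc_U\Delta_{PW}\le L_1+{\rm diam}\,U .
\]
Since $\Delta_P$ is uniformly bounded on $K$, $\osc_U\Delta_W$ is bounded
independently of $W$. This contradicts shear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1} and of Theorem~\ref{T2}(d)]
Let $A=\Omega(K)\cap\{|y|\le Y\}$, with $Y\ge Y_0$ so large that
$\nu(A)>1-\delta/2$. This set is compact and invariant. By Lemma~\ref{merge}
there are loops $W_1,\dots,W_k$ such that each point of $A$ is sent into
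$\mathcal T$ by at least one of them. Replacing $W_i$ by $W_iS_1^n$, with one
large $n$, preserves this property because $S_1^n(A)\subset A$. We may
therefore assume that the $W_i$ are blocks.

Give $A$ the measure $\nu+{\rm area}$. After any product of blocks has acted,
one of the $W_i$ captures at least a fraction $1/k$ of the measure that has not
yet reached $\mathcal T$. What has been captured stays captured. Repeating this
choice gives a block $Z_0$ for which
\begin{equation}\label{capture}
\{z\in A:\ Z_0z\notin\mathcal T\}
\end{equation}
has $\nu$-measure below $\delta/2$, and has area as small as we wish.

Next we adjust the velocity and remove the bias. There are $\lambda_i>0$ with
$d(Z_0)+\sum_i\lambda_id(S_i)=0$. The first component of this equation has
rational coefficients. We can thus replace the $\lambda_i$ by nearby rationals
that satisfy it exactly. By Lemma~\ref{var}(ii), the small error in the second
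component is removed by changing $S_1$ into a nearby block $\tilde S_1$. If
$r$ is a common denominator of the $\lambda_i$, the block
\begin{equation}\label{Z}
Z=\tilde S_1^{\,r\lambda_1}S_2^{\,r\lambda_2}S_3^{\,r\lambda_3}
S_4^{\,r\lambda_4}Z_0^{\,r}
\end{equation}
has zero defect. Write $t_Z=NT$ and repeat its signal periodically. This signal
has zero mean, and $z_0$ is a stable fixed point with displacement $vNT$. There
is a compact set $Q\subset A$ with $\nu(Q)>1-\delta$ and
$Z(Q)\subset\mathcal T$.

The inclusions $Z(B)\subset{\rm int}\,B$ and $Z(Q)\subset\mathcal T$, and the
bound on $\partial Z$ in $B$, persist under changes of the force that are small
in $L^1(0,NT)$. So does the fixed point in $B$, with the same integer
displacement. We replace the signal by a Fej\'er mean of its Fourier series, of
high order. This is an $L^1$-small change that preserves the zero mean and does
not increase the supremum norm, so the new signal has the form (\ref{signal}).
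A small change of $(a,\phi)$ amounts to a uniformly small change of the signal,
which leaves its amplitude below $\eps$.

This proves (a) in a neighborhood of $(a,\phi)$. In the sheared case all points
of $Q$ converge to the stable orbit, which gives (b), (c) and (d). Otherwise
they enter $C$, where by Lemma~\ref{rigid} all orbits have the mean velocity of
the stable one. This gives (b) and (c).
\end{proof}

\subsection{Locking in the presence of noise}

\begin{proof}[Proof of Theorem~\ref{T2}(e)]
Now $A$ is the whole strip $|y|\le Y$. We compare the probability of leaving $B$
with the probability of returning to it. The first has an activation exponent
that does not depend on the number of blocks in $Z$. The exponent of the second
can be made as small as we wish.

By Gronwall's inequality, on a bounded time interval the solution depends
continuously on the primitive of an extra force, in the supremum norm and
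uniformly in the initial state. For the noise this primitive is
$\sqrt{2D}\,\beta(t)$, where $\beta$ is a Wiener process. Put $\tau=NT$ and let
$z^{(j)}$ be the state at time $j\tau$. Constants written ``const'' may depend
on $Z$ but not on $D\le1$.

{\it Escape.} The word $Z$ is a product of the finitely many blocks $W_i$ and
$S_i$ and of the small modification $\tilde S_1$. Their durations are at most
some $\tau_0$. There is an $h>0$, independent of $Z$, with the following
property. If the primitive of the extra force, measured from the start of a
block, stays below $2h$, then the block still maps $B$ into $B$, with the same
number of turns around the cylinder. We reserve $h$ for the Fej\'er
approximation and the change of $(a,\phi)$. By the reflection principle, the
probability that the noise exceeds $h$ in some block of a cycle is
\[
p_{\rm out}\le{\rm const}\;e^{-h^2/(4\tau_0D)} .
\]
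The noise adds to the left side of Eq.~(\ref{strip}) a Gaussian term of variance
at most $D/b$. Hence ${\rm Prob}(z^{(j)}\notin A)\le2e^{-b/(8D)}$ for large $j$.
We put $\kappa_0=\min\{h^2/(4\tau_0),\,b/8\}$.

{\it Return.} By Eq.~(\ref{extra}) with a cubic $\eta$, the endpoint of one
driving period can be moved by any vector of length at most $\sigma$ with an
extra force $|g|\le c\sigma$. Here $c$ depends only on $V$, $b$ and $T$. Choose
$\sigma$ so that $c^2\sigma^2T/4\le\kappa_0/2$. Then choose $Z_0$ so that the
set (\ref{capture}) is too small in area to contain the intersection of $A$
with any open disk of radius $\sigma$ centered in $A$. By compactness there are
finitely many points $w_i\in A$, with $Zw_i\in{\rm int}\,B$, such that every
point of $A$ is within $\sigma$ of one of them. These properties also persist
under the two small changes of the force.

Start from any point of $A$. An extra force $g$, acting only in the last driving
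period of the first cycle, brings the orbit to one of the $w_i$. The second
cycle then carries it into the interior of $B$. The orbit also ends in $B$
whenever $\sqrt{2D}\,\beta$ stays within some $h_1>0$ of $\int g$ during both
cycles, where $h_1$ does not depend on the starting point. By the
Cameron--Martin formula and the symmetry $\beta\mapsto-\beta$, this event has
probability at least
\[
\exp\Big(-\frac1{4D}\int g^2dt\Big)\,
{\rm Prob}\Big(\sup_{t\le2\tau}|\sqrt{2D}\,\beta|<h_1\Big)
\ \ge\ \tfrac12\,e^{-\kappa_0/(2D)}=:p_{\rm in}
\]
for small $D$.

{\it Balance.} The probabilities $q_j={\rm Prob}(z^{(j)}\notin B)$ satisfy
\[
q_{j+2}\le(1-p_{\rm in})\,q_j+2p_{\rm out}+{\rm Prob}(z^{(j)}\notin A).
\]
Therefore $\limsup_jq_j\le{\rm const}\;e^{-\kappa_0/(2D)}$. Let $\chi(z)$ be the
horizontal distance, with sign, from $z_0$ to $z$ if $z\in B$, and let $\chi=0$
outside $B$. The variable
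\[
R_j=x((j+1)\tau)-x(j\tau)-v\tau-\chi(z^{(j+1)})+\chi(z^{(j)})
\]
vanishes unless $z^{(j)}\notin B$ or the noise exceeds $h$ in a block of that
cycle. Its second moment is bounded for large $j$, by Eq.~(\ref{strip}) and the
Gaussian estimate. The Cauchy--Schwarz inequality gives
$\limsup_j\langle|R_j|\rangle\le{\rm const}\;e^{-\kappa_0/(4D)}$. On summing over
$j$ the terms $\chi$ cancel, and Eq.~(\ref{noise}) follows with
$\kappa=\kappa_0/5$ for small $D$.
\end{proof}

\section{Stabilization by arbitrarily weak signals}
\label{weak}

\subsection{Chaotic attractors}

Let the unperturbed ratchet have an attractor $\Lambda=\bigcap_nf^n(U)$ with a
dense forward orbit, where $U$ is compact and $f(U)\subset{\rm int}\,U$. Let
$w_-$ and $w_+$ be the smallest and largest mean velocities of orbits on
$\Lambda$. They are attained, by the ergodic theorem applied to extremal
invariant measures.

\begin{theorem}\label{T3}
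If $w_-<v<w_+$ and $vT$ is rational, then for every sufficiently small $\eps$
Theorems~\ref{T1} and \ref{T2} apply to $v$, with any distribution $\nu$ on $U$.
If $v\notin[w_-,w_+]$, then for small $\eps$ no sequence of pulses gives mean
velocity $v$ to an orbit starting in $U$.
\end{theorem}

\begin{proof}
For small $\eps$ all pulses map $U$ into itself, so $U$ contains an
$\eps$-attractor $K$. Any such $K$ is closed and invariant under $f$, so it
meets $\Lambda$. Then the open set $C$ meets $\Lambda$ and contains a point of
the dense orbit, which gives $\Lambda\subset K$. Hence $K$ is the only
$\eps$-attractor in $U$, and $U\subset\Omega(K)$. The choice $u=0$ shows that $K$
is dispersive and that $v_-\le w_-<w_+\le v_+$.

Conversely, suppose that orbits in $U$ have velocity $v$ for a sequence
$\eps\to0$. Take limits of their empirical measures, first in time and then in
$\eps$. The result is an $f$-invariant measure on $U$, hence on $\Lambda$, for
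which the mean of $\Delta_f$ is $vT$. The ergodic theorem gives
$v\in[w_-,w_+]$.
\end{proof}

A chaotic attractor that contains orbits running in both directions can thus be
given either sign of the current by a signal of any amplitude, however small.
For the parameters $b=0.1$ and $\omega=0.67$ of Ref.~\cite{BS01}, Son
{\it et al.} \cite{Son} located numerically unstable orbits with velocities
$\pm1/(nT)$, $n\le4$, in the chaotic regime at $a=0.083$. This supports the
hypothesis of Theorem~\ref{T3} there, but does not prove it.

\subsection{Weak damping}

At small damping no dynamical hypothesis is needed.

\begin{theorem}\label{T4}
Fix $V$, $\omega$, $0<\eps\le a_1\le a_2$ and $v_*>0$. There is a $b_0>0$ such
that, for $0<b<b_0$, $a\in[a_1,a_2]$ and every $\phi$, there is exactly one
$\eps$-attractor. It is dispersive, and $v_-<-v_*<v_*<v_+$. Consequently all the
conclusions (a)--(e) hold for every $|v|\le v_*$ with $vT$ rational, and for any
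distribution $\nu$ on the cylinder.
\end{theorem}

\begin{proof}
By compactness it is enough to work with $(b,a,\phi)$ near one point with $b=0$.
Lemma~\ref{var} remains valid at $b=0$.

{\it Controllability at $b=0$.} We use Levi's theorem \cite{Levi}: if $V$ is
periodic and $C^5$, and $F$ is periodic with zero mean, then every solution of
$\ddot x+V'(x)=F(t)$ has bounded velocity for all $t\in\mathbb R$. The map $f$
preserves area, so by Poincar\'e's theorem its recurrent points are dense.

Following the classical argument of Ref.~\cite{Lobry}, we deduce that any point
can be steered to any other. The set $\mathcal R$ reachable from a given point
is open. Let $w$ be in its closure. Take a neighborhood $O$ of $w$ such that $w$
is reachable from every point of $f^{-1}(O)$. The open set $\mathcal R\cap O$
contains a recurrent point $q$, so $f^{n-1}q\in f^{-1}(O)$ for some $n\ge1$.
Hence $w\in\mathcal R$. Thus $\mathcal R$ is open and closed, and it is the whole
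cylinder.

{\it Running orbits.} At $b=0$, minimizing the action gives for each integer $m$
a solution with $x_m(t+T)=x_m(t)+m$. Fix $m>v_*T$ so large that $V''(x_m(t))$
has greater total variation on $[0,T]$ than $V''(x_0(t))$. Let $p_0$ and
$p_{\pm m}$ be the initial states of $x_0$ and $x_{\pm m}$.

By Lemma~\ref{var}(iv) and the implicit function theorem, for all nearby
parameters one small pulse fixes both $p_0$ and $p_m$, with displacements $0$
and $m$. Moreover, $x_{\pm m}$ remain solutions for nearby parameters if we
apply the small pulses that cancel the friction and the change of $F$. The
variation used in Lemma~\ref{var}(ii) then removes their small impulses. This
gives unbiased orbits through $p_{\pm m}$ with velocities $\pm m/T$.

{\it Uniqueness.} Let $G$ be the periodic solution of $\dot G+bG=F$ with zero
mean, so that $|G|\le a_2/\omega$. Put $s=y-G$ and $\mathcal E=s^2/2+V(x)$. Then
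\[
\dot{\mathcal E}=-bs^2+us+V'(x)\,G .
\]
With $u=-(\eps/2)\tanh s$ we have $\dot{\mathcal E}\le-1$ whenever $|s|$ exceeds
a constant independent of $b$. Every point can therefore be steered into one
compact set, independent of the parameters. By controllability at $b=0$,
Lemma~\ref{var}(i) and compactness, every point of that set can be steered to
each of $p_0$ and $p_{\pm m}$, for all nearby parameters. These three points
thus belong to every $\eps$-attractor. The attractor is then unique, and the
orbits constructed above give the remaining claims.
\end{proof}

Theorem~\ref{T4} holds for every relative phase. Together with
Theorem~\ref{T1}(c) and compactness, it shows that any prescribed interval
$[a_1,a_2]$ of driver amplitudes is covered by finitely many steps of the same
prescribed height, each produced by its own weak signal.

\section{Conclusions}

We have proved that the stabilization observed in Ref.~\cite{BS01} is an
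instance of a general property of underdamped ratchets. On each
$\eps$-attractor, a periodic signal of zero mean can lock any rational velocity
strictly inside the range accessible to unbiased feedback of the same
amplitude, for all but an arbitrarily small fraction of the particles. On a
dispersive attractor the locked orbit attracts at nearly the optimal rate
$b/2$. If that attractor is unique, the current is exponentially insensitive to
weak noise. The signal can be arbitrarily weak on a chaotic attractor with a
range of velocities, and, for small enough damping, at any given driver
amplitude.

These are existence results. The signal depends on the parameters of the
ratchet, including the phase, and we have not estimated its period, the width
of the step, or the noise threshold $D_0$. The theorems therefore do not predict
the step widths for the single sinusoid of Ref.~\cite{BS01}, nor do they cover
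an ensemble with uniformly random phases. It would be interesting to know how
the shortest locking period grows as $\eps\to0$.

\end{document}
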